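\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\phi}{\varphi}

\title{Monodromy zeta functions at infinity, Newton polyhedra and rotations of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Libgober--Sperber and Matsui--Takeuchi on the monodromy zeta functions of a polynomial which is non-degenerate at infinity. Once the small monomials are cut off, the monodromy at infinity becomes a rotation of the coordinates, whose Lefschetz numbers can be read off. We use no compactification, blow-up or nearby cycle functor, and we obtain Kouchnirenko's Euler characteristic formula on the way.
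\end{abstract}

\section{Introduction}\label{sec:1}

The global topology of polynomial maps $f\colon\CC^n\to\CC$ has been studied intensively since the work of Broughton \cite{Broughton}. Away from a finite set $B_f\subset\CC$ of bifurcation points, such a map is a locally trivial fibration. Carrying the fiber once around a circle $|z|=R$ which encloses $B_f$ gives the geometric monodromy at infinity $\Phi\colon f^{-1}(R)\to f^{-1}(R)$. It is well defined up to isotopy, and its zeta function is
\begin{equation}\label{eq:zeta}
\zeta_f^{\infty}(t)=\prod_{j\ge0}\det\bigl(\id-t\Phi^*\mid H^j(f^{-1}(R);\CC)\bigr)^{(-1)^j}.
\end{equation}
A small circle around a point $b\in B_f$ gives in the same way a zeta function $\zeta_f^b(t)$. Libgober and Sperber \cite{L-S} computed $\zeta_f^\infty(t)$ from the Newton polyhedron of $f$ under a non-degeneracy condition. Matsui and Takeuchi \cite{M-T} extended their formula to non-convenient polynomials, and showed that for convenient ones $\zeta_f^b(t)$ receives no contribution from infinity. These two statements form the main theorem of \cite[Section 3]{M-T}, which is Theorem \ref{thm:main} below. The purpose of this paper is to prove both by elementary means. We do not discuss the variants treated in Sections 4 and 5 of \cite{M-T}.

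The earlier proofs known to us pass through a compactification or a degeneration. The proof in \cite{M-T}, which is also the one presented in the survey \cite{Takeuchi}, starts from the smooth toric compactification of \cite{L-S}. It removes the indeterminacy of $f$ by towers of blow-ups and pushes forward a nearby cycle sheaf. Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} use zeta functions of meromorphic germs. Gusev \cite{Gusev}, who treats deformations of complete intersections, needs no further blow-ups: he combines a smooth toric compactification with a localization principle and a local formula of Varchenko type. Stapledon \cite{Stapledon} computes motivic nearby fibers by tropical geometry. In the toric proofs the exponents are finally evaluated by the theorem of Kouchnirenko and Khovanskii \cite{Kouchnirenko}, \cite{Khovanskii}.

Our argument stays in the torus. At each point we discard the monomials of $f$ which are much smaller than the largest one. This does not change the fibration over a large circle. The surviving exponents lie in a hyperplane $\langle w,\cdot\rangle=1$, so the monodromy is the rotation $x\mapsto e^{2\pi iw}x$, where $w$ depends on $|x|$. Where $w$ is not uniquely determined, we can move it and the Lefschetz numbers vanish. Where it is, we see a single facet of the Newton polyhedron. This is Proposition \ref{prp:local}. A short induction deduces Kouchnirenko's formula from it, so we need not quote that theorem either. Part (i) of Theorem \ref{thm:main} is proved in Section \ref{sec:3} and part (ii) in Section \ref{sec:4}. Apart from textbook facts, the only input is the local fibration theory of isolated singularities \cite{Milnor}, which is used in (ii).

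Several of the ideas are borrowed. Cutting off monomials is the tropical localization of Mikhalkin \cite{Mikhalkin} and Abouzaid \cite{Abouzaid}. Zharkov \cite{Zharkov} and Yamamoto \cite{Yamamoto} described monodromies around tropical limits explicitly, and our product of cut-off functions is the one in \cite[Section 3]{Yamamoto}. That paper is the closest to ours in method. It assumes a unimodular triangulation and works in a smooth toric variety. The point here is that neither is needed: non-degeneracy at infinity alone justifies the cut-off, and the zeta function then follows directly. The vanishing of contributions with a circle symmetry is familiar from A'Campo \cite{ACampo}. The gradient estimate, and its use in Section \ref{sec:4}, follow the ideas of \cite{Kouchnirenko} and \cite{Broughton}. Sending one coefficient to infinity in order to compute a volume is in the spirit of Bernstein \cite{Bernstein}.

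\section{Preliminary notions and results}\label{sec:2}

Let $h$ be a homeomorphism of a locally closed semialgebraic set $X$. The groups $H^j_c(X;\CC)$ are finite-dimensional, and we put
\[
L(h,X)=\sum_j(-1)^j\,{\rm tr}\bigl(h^*\mid H^j_c(X;\CC)\bigr).
\]
This number depends only on the isotopy class of $h$. If $Y\subset X$ is closed and semialgebraic and $h(Y)=Y$, the long exact sequence gives
\begin{equation}\label{eq:add}
L(h,X)=L(h,Y)+L(h,X\setminus Y).
\end{equation}
If $X$ is a complex manifold and $h$ preserves its orientation, then by Poincar\'e duality $L(h^{-1},X)$ is the Lefschetz number of $h$ on ordinary cohomology. In that case $L(\id,X)=\chi(X)$, and the zeta function of $h$, defined as in \eqref{eq:zeta}, equals
\begin{equation}\label{eq:exp}
\exp\Bigl(-\sum_{k\ge1}L(h^{-k},X)\,\frac{t^k}{k}\Bigr).
\end{equation}

Set $T=(\CC^*)^n$. Products, exponentials, logarithms and absolute values of vectors are taken coordinatewise.

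\begin{lem}\label{lem:free}
Let $\omega\in T$ have finite order, $\omega\neq1$. If a locally closed semialgebraic set $X\subset T$ is invariant under multiplication by $\omega$, then $L(\omega,X)=0$.
\end{lem}

\begin{proof}
Some coordinate $\omega_j$ has order $m>1$. Let $Y=\{x\in X\mid x_j^m\in\RR_{>0}\}$. According to the ray or open sector containing $x_j$, each of $Y$ and $X\setminus Y$ splits into $m$ open and closed parts, which $\omega$ permutes cyclically. So both terms on the right of \eqref{eq:add} vanish.
\end{proof}

Let $f=\sum a_vx^v$ be a Laurent polynomial on $T$, and put
\[
A=\{v\mid a_v\ne0\}\cup\{0\},\qquad M(x)=\max_{v\in A}|x^v|,\qquad Df=(x_j\partial_jf)_j=\sum_{v\in A}a_vx^v\,v .
\]

\begin{dfn}
The convex hull $\Gamma_\infty(f)$ of $A$ is the Newton polyhedron of $f$ at infinity. For a face $\gamma$ we write $f_\gamma=\sum_{v\in\gamma}a_vx^v$, and we say that $\gamma$ is \emph{at infinity} if $0\notin\gamma$. We call $f$ \emph{non-degenerate at infinity} if, for each face $\gamma$ at infinity, the hypersurface $\{f_\gamma=0\}\subset T$ is smooth and reduced; that is, $f_\gamma$ and $Df_\gamma$ have no common zero in $T$.
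\end{dfn}

A face $\gamma$ at infinity lies in a hyperplane $\langle u,\cdot\rangle=1$, and then $\langle u,Df_\gamma\rangle=f_\gamma$. So the condition says that $Df_\gamma$ has no zero in $T$ at all.

By a \emph{facet} we mean a face of dimension $n-1$. For a facet $\gamma$ at infinity, let $u_\gamma\in\ZZ^n$ be its primitive outer conormal vector and $d_\gamma>0$ the value of $u_\gamma$ on $\gamma$. Let $\Vol_\ZZ(\gamma)$ be $(n-1)!$ times the volume of $\gamma$ with respect to the lattice in its affine span; it is $1$ if $n=1$. The pyramid $\widehat\gamma$ with base $\gamma$ and apex $0$ satisfies
\begin{equation}\label{eq:pyramid}
n!\,\vol(\widehat\gamma)=d_\gamma\Vol_\ZZ(\gamma).
\end{equation}

The next lemma is a standard fact about limits of monomials.

\begin{lem}\label{lem:limit}
Every sequence in $T$ has a subsequence $(x_\nu)$ for which there are a face $\gamma$ of $\Gamma_\infty(f)$, possibly the whole polytope, and $(\lambda,y)\in\CC^*\times T$ such that
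\[
\lim_{\nu\to\infty}\frac{x_\nu^v}{M(x_\nu)}=
\begin{cases}\lambda y^v&(v\in A\cap\gamma),\\ 0&(v\in A\setminus\gamma).\end{cases}
\]
\end{lem}

\begin{proof}
Pass to a subsequence for which all these limits exist, and let $B\neq\emptyset$ be the set of $v\in A$ with non-zero limit. The affine functions $\ell_\nu(v)=\langle\log|x_\nu|,v\rangle-\log M(x_\nu)$ are bounded on $B$ and tend to $-\infty$ on $A\setminus B$. Let $\pi$ be an affine projection of $\RR^n$ onto the affine span of $B$. Then $\ell_\nu\circ\pi$ is bounded on $A$. So for large $\nu$ the affine function $\ell_\nu-\ell_\nu\circ\pi$ is zero on $B$ and negative on $A\setminus B$, whence $B=A\cap\gamma$ for a face $\gamma$. Finally, the homomorphism of algebraic tori $(\lambda,y)\mapsto(\lambda y^v)_{v\in B}$ has closed image, and this image contains every $(x_\nu^v/M(x_\nu))_{v\in B}$.
\end{proof}

\begin{cor}\label{cor:est}
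Let $f$ be non-degenerate at infinity.
\begin{enumerate}
\item There are $c,M_0>0$ such that $\|Df(x)\|\ge cM(x)$ whenever $M(x)>M_0$.
\item Given $\e>0$, there is $M_1$ such that the set
\[
A(x)=\{v\in A\mid |x^v|\ge\e M(x)\}
\]
lies in a face at infinity whenever $M(x)>M_1$.
\end{enumerate}
\end{cor}

\begin{proof}
If one of the assertions fails, apply Lemma \ref{lem:limit} to a sequence of counterexamples with $M(x_\nu)\to\infty$ (and, for (i), with $Df(x_\nu)/M(x_\nu)\to0$). Since $1/M(x_\nu)\to0$, the face $\gamma$ is at infinity. But then $Df(x_\nu)/M(x_\nu)\to\lambda Df_\gamma(y)\ne0$, and $A(x_\nu)\subset\gamma$ for large $\nu$, a contradiction.
\end{proof}

We give $T$ the flat metric in which the $\log x_j$ are Euclidean coordinates. It is complete, so a curve of bounded speed cannot leave all compact sets in finite time. Where $Df\neq0$, let $\xi$ be the vector field
\begin{equation}\label{eq:xi}
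\dot x_j=\frac{\overline{x_j\partial_jf}}{\|Df\|^2}\;x_j\qquad(j=1,\dots,n).
\end{equation}
Then $df(z\xi)=z$ for all $z\in\CC$, and $\|\xi\|=1/\|Df\|$. Suppose that $f$ is non-degenerate at infinity. Since $|f|\le M\sum|a_v|$, Corollary \ref{cor:est} (i) shows that $\xi$ is defined and bounded where $|f|$ is large. Thus $f\colon T\to\CC$ is a locally trivial fibration outside a large disc, and the time $2\pi$ flow of $if\xi$ is a geometric monodromy at infinity.

If $f$ is a polynomial, Corollary \ref{cor:est} (i) extends to $\CC^n$ by continuity, and \eqref{eq:xi} defines $\xi$ on $\{M>M_0\}\subset\CC^n$. Along an integral curve of $if\xi$, each coordinate either stays zero or has a logarithm moving with bounded speed. So the same flow gives the monodromy at infinity of $f\colon\CC^n\to\CC$, and it preserves each coordinate torus
\[
T_S=\{x\in\CC^n\mid x_j\ne0\iff j\in S\},\qquad S\subset\{1,\dots,n\}.
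\]

\section{Monodromy at infinity and Newton polyhedra}\label{sec:3}

\begin{dfn}
Let $f\in\CC[x_1,\dots,x_n]$. For a non-empty $S\subset\{1,\dots,n\}$, let $\RR^S$ be the corresponding coordinate subspace and $\Gamma^S_\infty(f)=\Gamma_\infty(f)\cap\RR^S$. Let $\F_S$ be the set of $(\sharp S-1)$-dimensional faces of $\Gamma_\infty^S(f)$ not containing $0$. For $\gamma\in\F_S$, the numbers $d_\gamma$ and $\Vol_\ZZ(\gamma)$ are computed in $\RR^S$. We call $f$ \emph{convenient} if $\dim\Gamma^S_\infty(f)=\sharp S$ for all $S$.
\end{dfn}

\begin{dfn}
For $p\in f^{-1}(b)$, let $\zeta_{f-b,p}(t)$ be the zeta function of the local Milnor monodromy at $p$. The \emph{finite part} of $\zeta^b_f(t)$ is
\[
\widetilde{\zeta_f^b}(t)=\prod_\alpha\zeta_{f-b,p_\alpha}(t)^{\chi(Z_\alpha)}.
\]
Here $f^{-1}(b)=\bigsqcup Z_\alpha$ is any algebraic stratification such that $\zeta_{f-b,p}(t)$ is constant on each stratum, and $p_\alpha\in Z_\alpha$.
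\end{dfn}

\begin{thm}[\cite{L-S}, \cite{M-T}]\label{thm:main}
Let $f\in\CC[x_1,\dots,x_n]$ be non-degenerate at infinity.
\begin{enumerate}
\item We have
\[
\zeta_f^\infty(t)=\prod_{S\ne\emptyset}\ \prod_{\gamma\in\F_S}(1-t^{d_\gamma})^{(-1)^{\sharp S-1}\Vol_\ZZ(\gamma)}.
\]
\item If $f$ is also convenient, then $\zeta_f^b(t)=\widetilde{\zeta_f^b}(t)$ for every $b\in B_f$.
\end{enumerate}
\end{thm}

In \cite{M-T} it is assumed in addition that each $\Gamma^S_\infty(f)$ is either $\{0\}$ or of dimension $\sharp S$. We shall not need this. Note that $\F_S$ is empty when $\dim\Gamma_\infty^S(f)<\sharp S$.

The main step is the following proposition. In it and in Proposition \ref{prp:K}, all fibers are taken in $T$.

\begin{prp}\label{prp:local}
Let $f$ be a Laurent polynomial which is non-degenerate at infinity, and $\Phi$ its geometric monodromy at infinity. For $R\gg0$ and all $k\in\ZZ$,
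\[
L(\Phi^k,f^{-1}(R))=\sum_{\gamma\,:\,d_\gamma\mid k}\chi\bigl(f_\gamma^{-1}(R)\bigr),
\]
where $\gamma$ runs over the facets at infinity of $\Gamma_\infty(f)$.
\end{prp}

\begin{proof}
We shall choose first a small $\e\in(0,1/2)$ and then a large $R$. We call the elements of the set $A(x)$ of Corollary \ref{cor:est} (ii) \emph{active} at $x$.

\medskip
\noindent\emph{Step 1: cutting off the small monomials.}
Fix a piecewise polynomial $C^2$ function $\phi\colon\RR\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
\begin{equation}\label{eq:g}
g(x)=\sum_{v\in A}\phi_v(x)\,a_vx^v,\qquad \phi_v(x)=\prod_{v'\in A}\phi\bigl(|x^{v-v'}|/\e\bigr).
\end{equation}
If $v$ is inactive, then $\phi_v(x)=0$. If $v$ is active and $v'$ is not, the factor indexed by $v'$ equals $1$. Hence
\begin{equation}\label{eq:active}
\text{$g(x)$ is also given by \eqref{eq:g} with $A(x)$ in place of $A$.}
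\end{equation}
We have $\phi_v=1$ on the open set $|x^v|>2\e M(x)$. Moreover $\|d\phi_v\|$ is bounded independently of $\e$, because $r\phi'(r)$ is bounded. Therefore
\[
|g-f|\le C\e M,\qquad \|d(g-f)\|\le C\e M
\]
with $C$ independent of $\e$. Choose $\e$ so that $2C\e\le c$.

Let $f_s=f+s(g-f)$ for $0\le s\le1$. On $\{M>M_0\}$ we have $\|\xi\|\le1/(cM)$, so the $\RR$-linear map $z\mapsto df_s(z\xi)$ of $\CC$ is within $1/2$ of the identity. Hence the equation $df_s(z\xi)=f-g$ defines a $C^1$ function $z(s,x)$, with $|z|\le2C\e M$ and so $\|z\xi\|\le1$. Along a solution of $dx/ds=z\xi$, the value $f_s(x(s))$ is constant. If this value has modulus $R\gg0$, then the inequality $|f_s|\le M\sum|a_v|$ keeps the solution in $\{M\ge2M_0\}$. Having bounded speed, it exists for all $s\in[0,1]$. The flow therefore identifies $f$ with $g$ over the circle of radius $R$.

\medskip
\noindent\emph{Step 2: the monodromy of $g$ is a rotation.}
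If $M(x)>M_1$, then by Corollary \ref{cor:est} (ii) some $u\in\RR^n$ takes the value $1$ on $A(x)$. The same $u$ works at nearby points, since being inactive is an open condition. The condition on $u$ is convex and depends only on $|x|$. So a partition of unity gives a continuous map $w\colon\{M>M_1\}\to\RR^n$, depending only on $|x|$, with
\[
\langle w(x),v\rangle=1\qquad(v\in A(x)).
\]
The flow $h_\theta(x)=e^{i\theta w(x)}x$ preserves $|x|$ and multiplies each active monomial by $e^{i\theta}$. Thus $g\circ h_\theta=e^{i\theta}g$, and $h=h_{2\pi}$ is a geometric monodromy of $F=g^{-1}(R)$.

The sets $F_B=\{x\in F\mid A(x)=B\}$, for $B\subset A$, are semialgebraic and $h$-invariant. If we list them by decreasing $\sharp B$, the union of any initial segment is closed. By Step 1 and \eqref{eq:add},
\[
L(\Phi^k,f^{-1}(R))=\sum_BL(h^k,F_B).
\]

\medskip
\noindent\emph{Step 3: only facets contribute.}
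Suppose that $F_B\neq\emptyset$, so that $B$ lies in a face at infinity. Let $u$ be any solution of the system
\begin{equation}\label{eq:u}
\langle u,v\rangle=k\qquad(v\in B).
\end{equation}
For $0\le s\le 1$, the maps $x\mapsto e^{2\pi i((1-s)kw(x)+su)}x$ preserve $|x|$ and each active monomial on $F_B$. So they form an isotopy of $F_B$ from $h^k$ to multiplication by $e^{2\pi iu}$. By Lemma \ref{lem:free}, $L(h^k,F_B)=0$ as soon as \eqref{eq:u} has a solution which is rational but not integral.

If $B$ does not span the vector space $\RR^n$, the solutions form a rational affine space of positive dimension, and such a solution exists. If $B$ spans $\RR^n$, it lies in a unique facet $\gamma$ at infinity, and the only solution is $ku_\gamma/d_\gamma$. This is integral exactly when $d_\gamma\mid k$, and then $h^k$ is the identity on $F_B$. Consequently
\begin{equation}\label{eq:sum}
L(\Phi^k,f^{-1}(R))=\sum_{\gamma\,:\,d_\gamma\mid k}\chi_\gamma,\qquad
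\chi_\gamma=\sum_{\substack{B\subset A\cap\gamma\\ B\text{ spans }\RR^n}}L(\id,F_B).
\end{equation}

\medskip
\noindent\emph{Step 4: $\chi_\gamma$ depends only on $f_\gamma$.}
The Laurent polynomial $f_\gamma$ is non-degenerate at infinity, and $\gamma$ is its only facet at infinity. Apply Steps 1--3 to it, with the same $\phi$, $\e$ and $R$, and mark the resulting objects with a prime. We claim that $F_B=F'_B$ if $B\subset A\cap\gamma$ spans $\RR^n$. By \eqref{eq:active} it suffices to show that the conditions $A(x)=B$ and $A'(x)=B$ are equivalent at the points of $F\cup F'$.

If $A(x)=B$, then $M(x)=M'(x)$ and so $A'(x)=B$. Conversely, suppose that $A'(x)=B$. Then $M'(x)$ is large: this is clear on $F'$, and on $F$ it holds because $M$ is large there and, as we shall see, $M=O(M')$. Put $u=u_\gamma/d_\gamma$. The vector $\log|x|-u\log M'(x)$ takes values in $[\log\e,0]$ on $B$, so it is bounded by a constant depending only on $\e$ and $B$. Hence
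\[
|x^v|=O\bigl(M'(x)^{\langle u,v\rangle}\bigr)\qquad(v\in A).
\]
As $\langle u,v\rangle\le1$ on $A$ and $M'\ge1$, this gives $M=O(M')$. As $\langle u,v\rangle<1$ on $A\setminus\gamma$, it also gives $|x^v|<\e M'(x)$ for $v\in A\setminus\gamma$ once $R$ is large. Thus $A(x)=B$, which proves the claim.

It follows that $\chi_\gamma=\chi'_\gamma$. By \eqref{eq:sum} for $f_\gamma$ with $k=0$, this number is $\chi(f_\gamma^{-1}(R))$.
\end{proof}

It remains to evaluate $\chi(f_\gamma^{-1}(R))$. Call a Laurent polynomial $f$ \emph{non-degenerate} if $f_\delta$ and $Df_\delta$ have no common zero in $T$ for each face $\delta$ of the convex hull of its support, the whole polytope included. In the situation of Proposition \ref{prp:local}, each $f_\gamma-R$ is non-degenerate, and the convex hull of its support is $\widehat\gamma$. Indeed, each of its truncations is $-R$, $f_\delta$ or $f_\delta-R$ for a face $\delta$ of $\gamma$, and $Df_\delta$ has no zero. So the following classical formula applies. We include a proof, since it comes out of the case $k=0$ of Proposition \ref{prp:local}.

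\begin{prp}[Kouchnirenko \cite{Kouchnirenko}]\label{prp:K}
Let $f$ be a non-degenerate Laurent polynomial whose support has an $n$-dimensional convex hull $\Delta$. Then $\chi(f^{-1}(0))=(-1)^{n-1}n!\,\vol(\Delta)$.
\end{prp}

\begin{proof}
We use induction on the number $m$ of terms of $f$. We are free to divide $f$ by one of its terms.

If $m=n+1$, we may write $f=1+y_1+\dots+y_n$, where the terms $y_j$ define a covering $T\to T$ of degree $n!\,\vol(\Delta)$. Let $P_n=\{y\in(\CC^*)^n\mid1+\sum y_j=0\}$. Since $P_1$ is a point and $P_n\simeq(\CC^*)^{n-1}\setminus P_{n-1}$, we have $\chi(P_n)=(-1)^{n-1}$, as required.

If $m>n+1$, some point of the support lies in the affine span of the others, and we may assume that it is $0$. Then $\Delta=\Gamma_\infty(f)$, and no facet contains $A\setminus\{0\}$. So each $f_\gamma-R$ has fewer than $m$ terms. The pyramids $\widehat\gamma$ subdivide $\Delta$. Hence Proposition \ref{prp:local} with $k=0$ and the induction hypothesis give $\chi(f^{-1}(R))=(-1)^{n-1}n!\,\vol(\Delta)$.

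Finally we show that $f^{-1}(0)\simeq f^{-1}(R)$. The critical values of the functions $f_\delta$ on $T$ form a finite set which contains neither $0$ nor $R\gg0$. Join $0$ to $R$ by a smooth path $K$ avoiding this set. Suppose that $f(x_\nu)\in K$ and $Df(x_\nu)\to0$. By Corollary \ref{cor:est} (i), $M(x_\nu)$ is bounded. So the face $\delta$ given by Lemma \ref{lem:limit} contains $0$, and $\lambda=\lim1/M(x_\nu)$. Then $x_\nu^v$ tends to $y^v$ for $v\in A\cap\delta$, and to $0$ for the other $v\in A$. This gives $Df_\delta(y)=0$ and $f_\delta(y)\in K$, a contradiction. Thus $\xi$ is defined and bounded on $f^{-1}(K)$, and lifting $K$ by means of $\xi$ gives the desired homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Take the monodromy $\Phi$ of $f^{-1}(R)\subset\CC^n$ constructed at the end of Section \ref{sec:2}. The fiber misses $T_\emptyset=\{0\}$. On every other $T_S$, the map $\Phi$ restricts to the monodromy of $f|_{T_S}$. The Newton polyhedron at infinity of $f|_{T_S}$ is the face $\Gamma_\infty^S(f)$ of $\Gamma_\infty(f)$, so $f|_{T_S}$ is non-degenerate at infinity. By \eqref{eq:add}, Propositions \ref{prp:local} and \ref{prp:K}, and \eqref{eq:pyramid},
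\[
L(\Phi^k,f^{-1}(R))=\sum_{S\neq\emptyset}(-1)^{\sharp S-1}\sum_{\gamma\in\F_S,\ d_\gamma\mid k}d_\gamma\Vol_\ZZ(\gamma)\qquad(k\in\ZZ).
\]
Substitute this into \eqref{eq:exp} and use $\exp\bigl(-\sum_{k\ge1,\,d\mid k}d\,t^k/k\bigr)=1-t^d$.
\end{proof}

\section{Global monodromy along bifurcation fibers}\label{sec:4}

The second part of the theorem needs only the vector field $\xi$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Since $f$ is convenient, it contains a positive power of each variable, so $M$ is a proper function on $\CC^n$. By Corollary \ref{cor:est} (i), $\|Df\|\ge c$ outside a compact subset of $\CC^n$. In particular the critical locus of $f$ is a compact algebraic set, hence finite. Let $p_1,\dots,p_r$ be its points on $f^{-1}(b)$, and let $V_1,\dots,V_r$ be disjoint closed Milnor balls around them. Choose a closed disc $E$ centered at $b$ so small that $f$ is a submersion both on
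\[
N=f^{-1}(E)\setminus\bigcup_l{\rm Int}\,V_l
\]
and on the part of each sphere $\partial V_l$ lying over $E$.

By a partition of unity, lift the constant vector fields $1$ and $i$ on $E$ to vector fields on $N$ which are tangent to the spheres and equal to $\xi$ and $i\xi$ outside a compact set. There they satisfy $|\dot x_j|\le|x_j|/c$, so no integral curve reaches infinity in finite time. As in Ehresmann's theorem, their flows trivialize $N\to E$. Its fiber is $N_b=N\cap f^{-1}(b)$.

This trivialization lifts the rotation field of $\partial E$ to $N\cap f^{-1}(\partial E)$, and we extend the lift over the compact sets $V_l\cap f^{-1}(\partial E)$. The resulting monodromy along $\partial E$ is the identity on a copy of $N_b$, and is the Milnor monodromy in each $V_l$. These pieces meet along the links of the $p_l$. The links are closed manifolds of odd dimension (or empty), so their Euler characteristic is $0$. The Mayer--Vietoris sequence therefore gives
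\[
\zeta_f^b(t)=(1-t)^{\chi(N_b)}\prod_{l=1}^r\zeta_{f-b,p_l}(t).
\]
By the conic structure of $f^{-1}(b)$ at the $p_l$ \cite[Theorem 2.10]{Milnor}, $N_b$ is a deformation retract of $f^{-1}(b)\setminus\{p_1,\dots,p_r\}$. At every point of the latter set, the local zeta function is $1-t$. So the right-hand side is $\widetilde{\zeta_f^b}(t)$.
\end{proof}

\end{document}
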